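# Exponentially long coexistence in the Nicholson–Bailey model with locally dispersing parasitoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nicholson–Bailey equations are the standard example of an ecological interaction that cannot persist. We study a stochastic version on a torus of $k$ identical patches, in which hosts mix freely, parasitoids move to nearby patches, and nothing except parasitism limits the host. For every host fecundity greater than one, every attack rate, every patch size and every dimension, we prove that the two species coexist, with host density bounded above and below, for a time exponential in $k$. The quasi-stationary distribution has an exponentially small extinction rate and concentrates away from extinction. In contrast, the deterministic model has no positive attractor for any $k$. The proof shows that demographic stochasticity creates host refuges large enough to outlast each outbreak.

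## 1. Introduction

Why consumers do not exterminate their resources, and then themselves, is one of the oldest questions in population biology. Nicholson and Bailey (1935) described hosts of density $H$ and parasitoids of density $P$ by the map

$$
(H,P)\mapsto \big(\lambda He^{-aP},\; c\lambda H(1-e^{-aP})\big). \tag{1}
$$

For $\lambda>1$, every positive orbit other than the equilibrium is unbounded [Jamieson and Reis (2018)]. Ever larger outbreaks alternate with ever deeper crashes. Nicholson and Bailey suggested that real populations escape this fate by breaking up into local groups that die out and are founded anew. We prove that a mechanism of this kind works for all parameter values when the parasitoids disperse locally and the hosts mix freely.

The habitat is the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, $d\ge1$, with $k=L^d$ patches. Distances are taken in the supremum norm, and $A^\rho$ denotes the set of patches within distance $\rho$ of $A\subset\mathbb T$. A newborn parasitoid moves from $x$ to $y$ with probability $p(y-x)$.

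**Standing Hypothesis 1.1.** *The parameters satisfy $\lambda>1$, $a>0$ and $c>0$. The probability $p$ on $\mathbb Z^d$ is supported in $[-R,R]^d$ for an integer $R\geq1$, and*
$$p_*:=\min\{p(0),p(\pm e_1),\dots,p(\pm e_d)\}>0 .$$

The state $X_t=(H_t,P_t)$ consists of the total number $H_t$ of hosts and the numbers $P_t(x)$ of parasitoids in the patches. Put

$$
h_t=\frac{c\lambda H_t}{k},\qquad \varphi_t=\frac1k\sum_{x}e^{-aP_t(x)},\qquad \xi_t=\{x:P_t(x)>0\}.
$$

These are the rescaled host density, the probability that a host offspring escapes parasitism, and the set of occupied patches. Given $X_t$, the coordinates of $X_{t+1}$ are independent, with

$$
H_{t+1}\sim\mathrm{Poisson}(\lambda H_t\varphi_t),\qquad
P_{t+1}(y)\sim\mathrm{Poisson}\Big(h_t\sum_xp(y-x)\big(1-e^{-aP_t(x)}\big)\Big). \tag{2}
$$

When $c\le1$, this is exactly the law of the following life cycle. Each host has a Poisson number of offspring with mean $\lambda$, and each offspring settles in a uniformly chosen patch $x$. There it escapes parasitism with probability $e^{-aP_t(x)}$. Otherwise it dies, yielding a parasitoid with probability $c$. Changing the size of the patches only changes $a$.

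The extinction set $M_0=\{H=0\text{ or }P\equiv0\}$ is absorbing. Let $\mathsf Q$ be the transition matrix restricted to its complement.

**Definition 1.2.** A probability measure $\mu$ on the complement of $M_0$ is a *quasi-stationary distribution* (QSD) if $\mu\mathsf Q=\Lambda\mu$ for some $\Lambda\in(0,1)$. Starting from $\mu$, the mean time to extinction is $1/(1-\Lambda)$.

The chain (2) is a nonlinear Poisson branching process of the kind studied by Faure and Schreiber (2014), except that its mean map is unbounded. They showed that a positive attractor of the mean map yields extinction times exponential in the habitat size. In their limit the number of patches is fixed and each patch grows. Here the habitat grows by the addition of patches, and we obtain exponential persistence although there is no positive attractor.

Nicholson and Bailey's suggestion is supported by experiments going back to Huffaker (1958). It is also supported by numerical studies and approximations of deterministic patch models [Hassell, Comins and May (1991), Adler (1993)] and of stochastic ones [de Roos, McCauley and Wilson (1991), Wilson and Hassell (1997), Keeling, Wilson and Pacala (2000)]. The idea that discreteness and limited mobility can be stabilizing comes from this literature.

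Among rigorous results, Durrett and Neuhauser (1991) proved coexistence for a planar epidemic in which hosts regrow spontaneously. Closest to our setting, Durrett and Remenik (2009) derived a deterministic limit for a widely dispersing host attacked by a local epidemic. Their hosts are limited to one per site, and their infection is reintroduced in every generation. In (2), host density has no ceiling and neither species is reintroduced. We know of no earlier proof of exponential persistence for such a model.

Section 2 states the results, and Sections 3 and 4 prove the two theorems. Section 5 treats random initial populations and the deterministic model. Section 6 proves a percolation estimate used in Section 3.

## 2. Statement of the main results

Let $\beta=1-1/\lambda$, the fraction of offspring that must be parasitized to halt host growth. For $C>1$, define the set of *regulated states*

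$$
\mathcal K_C=\big\{C^{-1}\le h\le C,\quad |\xi|\ge k/C,\quad \varphi\ge 1/C\big\}.
$$

**Theorem 2.1.** *For every $\alpha>0$ there are $\gamma>0$, $C$ and $L_0$ with the following property. If $L\ge L_0$ and*

$$
\alpha\le h_0\le1/\alpha,\qquad \varphi_0\ge\alpha,\qquad |\xi_0^R|\ge(\beta+\alpha)k, \tag{3}
$$

*then*
$$
\mathbb P\big[X_t\in\mathcal K_C\text{ for all }t\le e^{\gamma k}\big]\ge1-e^{-\gamma k}.
$$

Since $R$ may be taken larger than the range of $p$, the last condition in (3) is mild (see Corollary 5.1). The order $k$ of the exponent is optimal: from any state of $\mathcal K_C$, the parasitoids die out in one step with probability at least $e^{-Ck}$.

**Theorem 2.2.** *For each $L>2R$ the chain has a unique QSD $\mu_L$, with eigenvalue $\Lambda_L$. There is $\gamma>0$ such that, for all large $L$,*

$$
\Lambda_L\ge1-e^{-\gamma k}
\qquad\text{and}\qquad
\mu_L\Big(H\le\gamma k\ \text{ or }\ \sum_xP(x)\le\gamma k\Big)\le e^{-\gamma k}.
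$$

This persistence is absent from the deterministic model.

**Proposition 2.3.** *Let $F$ be the map of $\mathbb R_+^{1+k}$ given by the means in (2). For every $L>2R$, $F$ has no attractor disjoint from $M_0$.*

The idea behind Theorem 2.1 is as follows. A host crash thins the parasitoids until the survivors are some distance $\ell$ apart. They then spread at a speed bounded above and below, so the next outbreak lasts a time of order $\ell$. Because the survivors are placed at random, a fraction of the habitat lies too far from them to be reached in that time. This fraction is bounded below *independently of $\ell$*. The depth of the next crash is therefore bounded independently of the depth of the previous one.

**Remark 2.4.** Free mixing of the hosts is essential to the proof. We do not settle the model of Hassell, Comins and May (1991), in which both species move to neighboring patches. We also make no attempt to obtain realistic constants.

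## 3. Proof of Theorem 2.1

Section 3.1 sets up a coupling. Section 3.2 shows that widespread parasitoids keep their ground while hosts are abundant. Section 3.3 contains the main estimate, on outbreaks that follow a crash. Section 3.4 completes the proof.

### 3.1. Coupling and constants

Let $(U_{t,y})$ be independent uniform variables. Construct $P_{t+1}(y)$ as the $U_{t,y}$-quantile of its Poisson law in (2), and use separate randomness for the hosts. The same variables define a parasitoid process *driven* by any prescribed sequence in place of $(h_t)$. This process is increasing in its initial state, in the driving sequence and in the $U_{t,y}$. Information travels at most a distance $R$ per step.

An event concerning the evolution after time $s$ is *negligible* if its conditional probability given the past is at most $e^{-\gamma k}$ for all large $L$, with $\gamma>0$ and the threshold for $L$ independent of $s$ and $X_s$. Suppose that each $Y_x\in[0,1]$ depends only on uniform variables at patches within a bounded distance of $x$. By the bounded differences inequality [McDiarmid (1989)], a fixed deviation of $k^{-1}\sum_x Y_x$ from its mean is negligible. We refer to this as *concentration*.

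Put
$$b=1-e^{-a},\qquad \varepsilon(m)=e^{-b^2p_*m},\qquad \kappa(m)=32\,\varepsilon(m)^{1/32}.$$
Suppose $h_t\ge m$ and that $y$ or one of its $2d$ nearest neighbors is occupied at time $t$. Then $P_{t+1}(y)$ has conditional mean at least $bp_*m$. Hence

$$
P_{t+1}(y)\ge1\ \text{ if }U_{t,y}>\varepsilon(m),
\qquad
\mathbb E\big[e^{-aP_{t+1}(y)}\mid X_t\big]\le\varepsilon(m). \tag{4}
$$

This allows a comparison with oriented percolation. Let $G$ be $\mathbb Z$ or a cycle with $N\ge3$ vertices. Close each site of $G\times\{1,\dots,t\}$ independently with probability $\varepsilon$. An *open path* from $x_0$ to $x_t$ is a sequence $x_0,\dots,x_t$ with steps in $\{-1,0,1\}$ such that $(x_j,j)$ is open for all $j\ge1$. The following lemma is proved in Section 6.

**Lemma 3.1.** *Suppose $\kappa=32\varepsilon^{1/32}\le1/2$. For every finite nonempty $A\subset G$ and every integer $y$ with $|y|\le t/2$,*
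$$
\mathbb P[\text{there is no open path from }A\text{ to }A+y]\le2\kappa^{|A|}+2t\kappa^N .
$$
*The last term is absent when $G=\mathbb Z$.*

Let $\eta(m)=\min\{\beta e^{-4m}/5,\ 1/(4\lambda)\}$. We fix two levels of host density.

- Choose $M>1/\alpha$ such that $\kappa(M)\le1/4$ and $\eta:=\eta(M)\le\alpha$.
- Choose $M_1\ge M$ such that $2\kappa(M_1)+\varepsilon(M_1)\le\eta/8$, and put $\eta_1=\eta(M_1)\le\eta$.

Write $\sigma_t=|\xi_t^R|/k$. A time $t$ is *$\delta$-spread* if $\sigma_t\ge\beta+\delta$. By (3), time $0$ is $\eta$-spread.

### 3.2. Widespread parasitoids and abundant hosts

**Lemma 3.2.** *There are an integer $\rho\ge R$ and $\delta>0$ such that, for large $L$ and all $s<t$,*
$$
\mathbb P\big[h_j\ge M\text{ for }s\le j<t,\ \text{ and }\ |\xi_t^\rho|<|\xi_s^R|-\eta_1k/2\big]\le4t\,2^{-\delta k}.
$$

*Proof.* Put $\delta=\eta_1/(2(2R+1)^d)$. Choose an integer $\rho_0$ with $\rho_0^{-d}\le\delta$, and let $\rho=2\rho_0+R$. Partition $\mathbb T$ into boxes with sides between $\rho_0$ and $2\rho_0$. There are at most $\delta k$ boxes.

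Let $A$ consist of the points of $\xi_s$ that lie in boxes missed by $\xi_t$. Then $\xi_s^R\subset\xi_t^\rho\cup A^R$, so the event in question forces $|A|\ge\delta k$. Given $\xi_s$, there are at most $2^{\delta k}$ possibilities for $A$.

The nearest-neighbor graph of $\mathbb T$ is a product of cycles, so it has a Hamiltonian cycle $G$. Declare $(y,j)$ closed when $U_{s+j-1,y}\le\varepsilon(M)$. Since $A\subset\xi_s$ and $A\cap\xi_t=\emptyset$, (4) shows that no open path of length $t-s$ leads from $A$ to $A$. By Lemma 3.1, the probability is at most
$$2^{\delta k}\big(2\cdot4^{-\delta k}+2t\,4^{-k}\big)\le4t\,2^{-\delta k}.\qquad\square$$

**Lemma 3.3.** *There is $M_2\ge M_1$ such that the following event is negligible:*
$$
|\xi_s^\rho|\ge(\beta+\eta_1/2)k,\qquad h_j\ge M_2\text{ for }s\le j\le s+d\rho,\qquad \varphi_{s+d\rho+1}>1/\lambda-\eta_1/4 .
$$

*Proof.* Choose $M_2$ with $(d\rho+1)\varepsilon(M_2)\le\eta_1/8$. By monotonicity, it suffices to consider the process driven by the constant $M_2$.

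Every $x\in\xi_s^\rho$ is reached from $\xi_s$ by a nearest-neighbor path of $d\rho$ steps, with pauses allowed. By (4), $\mathbb E\,e^{-aP_{s+d\rho+1}(x)}\le\eta_1/8$ for such $x$. The mean of $\varphi_{s+d\rho+1}$ is therefore at most $1/\lambda-3\eta_1/8$, and concentration applies. $\square$

### 3.3. Outbreaks after a crash

A sequence $(h_s,\dots,h_{u-1})$ of length $n=u-s\ge1$ is a *recovery* if

$$
h_{u-1}<M_1\qquad\text{and}\qquad\min_{s\le j<u}h_j\le2M_1(1+\eta_1)^{4-n}. \tag{5}
$$

The essential point of the next proposition is that $c_*$ is chosen before $h_-$.

**Proposition 3.4.** *There are positive integers $K_1<K_2$ and a constant $c_*>0$, with*

$$
(2\lambda)^{K_1+1}(1-\eta/8)^{K_2-K_1}<1, \tag{6}
$$

*that have the following property. For each $h_->0$ there is $\ell_0$ such that, for each $h_+$ and each $s$, the following holds outside a negligible event.*

*If $s$ is $\eta$-spread and $(h_s,\dots,h_{u-1})$ is a recovery with values in $[h_-,h_+]$, then there is an integer $\ell\in[1,\ell_0]$ such that:*

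(a) *$\varphi_t\ge c_*$ for $u\le t\le u+K_2\ell$;*

(b) *if $u+K_1\ell\le t\le u+K_2\ell$ and $h_j\ge M_1$ for $u\le j<t$, then $\varphi_t\le1/\lambda-\eta/4$.*

*Proof.* By (5), $n$ is bounded in terms of $h_-$. Since $h_j\in(c\lambda/k)\mathbb Z$, the number of possible recoveries is polynomial in $k$. By a union bound, we may fix one recovery and condition on $P_s$.

We study the process driven by this recovery until time $u$, and by the constant $M_1$ afterwards. When the hosts follow the recovery, this process agrees with the true one up to time $u$. Under the assumption of (b), it lies below the true one at time $t$.

**Step 1: Duality and the scale $\ell$.** Write $\psi(j)=1-e^{-aj}$, with $\psi(\infty)=1$ and $0\cdot\infty=0$. Let $P'$ be obtained from $P$ by one step with driving value $h$. Let $Q'$ be obtained from $Q$ in the same way, using the reflected kernel $p(-\,\cdot)$. The Laplace transform of the Poisson law gives

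$$
\mathbb E\,e^{-a\langle P',Q\rangle}
=\exp\Big(-h\sum_{x,y}\psi(P(x))\,p(y-x)\,\psi(Q(y))\Big)
=\mathbb E\,e^{-a\langle P,Q'\rangle}.
$$

This is an analogue of the self-duality of the contact process [Harris (1976)].

Start the reflected process from the configuration identically equal to $\infty$, and drive it by $h_{u-1},\dots,h_s$ in that order. Call the result $Q$, and write $Q(A)=\sum_{x\in A}Q(x)$. Iterating the last identity gives, for every configuration $P$,

$$
\mathbb P[\text{the process started from }P\text{ at time }s\text{ is empty at time }u]=\mathbb E\,e^{-a\langle P,Q\rangle}. \tag{7}
$$

The law of $Q$ is translation invariant. Moreover, $Q(x)$ is an increasing function of independent uniform variables at patches within distance $R(n-1)$ of $x$.

Let $q(j)=\mathbb P[Q(B)>0]$, where $B$ is a cube with $j$ patches on each side. Define

$$
\ell=\min\{j\ge Rn:\ q(j)\ge1/2\}.
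$$

By considering occupation of a single patch at every step, we get $q(1)\ge(1-e^{-bp_*h_-})^n$. Since $n$ is bounded and $Q$ has bounded range of dependence, $\ell\le\ell_0$ for some $\ell_0$ determined by $h_-$. We take $L$ so large that none of the bounded regions below wraps around the torus.

Now let $A$ be a subset of a cube $B$ of side $\ell$. If $Q(B)>0$, then $Q(A+z)>0$ for at least $|A|$ values of $z\in B-B$. Averaging over these translations gives $\mathbb P[Q(A)>0]\ge|A|\,q(\ell)/(2\ell)^d$. Consequently,

$$
\mathbb E\,e^{-aQ(A)}\le\exp\Big(-\frac{b|A|}{2(2\ell)^d}\Big). \tag{8}
$$

**Step 2: Survivors within distance $O(\ell)$.** Put $\delta_1=\eta/(4^{d+1}(2R+1)^d)$. Choose a multiple $K$ of $4R$ such that

$$
\exp\big(-b\delta_1K^d/(2\cdot6^d)\big)\le\eta/8 .
$$

Call a patch $x$ *rich* if $A_x=\xi_s\cap\{x\}^{K\ell}$ has at least $\delta_1(K\ell)^d$ points.

Partition $\mathbb T$ into boxes with sides between $K\ell/4$ and $K\ell/2$. If a box contains a patch that is not rich, then its $R$-neighborhood contains fewer than $\delta_1(K\ell)^d$ points of $\xi_s$. The box therefore contains at most $(2R+1)^d\delta_1(K\ell)^d$ points of $\xi_s^R$. There are at most $k(4/(K\ell))^d$ boxes, so at most $\eta k/4$ points of $\xi_s^R$ fail to be rich. As $s$ is $\eta$-spread, at least $(\beta+3\eta/4)k$ patches are rich.

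Let $x$ be rich. Tile a region containing $A_x$ by cubes of side $\ell$, and divide them into $3^d$ classes according to their positions modulo $3$. The restrictions of $Q$ to the cubes of one class are independent. Some class contains at least $3^{-d}|A_x|$ points of $A_x$. By (8) and the choice of $K$, we obtain $\mathbb E\,e^{-aQ(A_x)}\le\eta/8$. Now (7), monotonicity and $Rn\le\ell$ give

$$
\mathbb P\big[\xi_u\cap\{x\}^{(K+1)\ell}=\emptyset\big]\le\eta/8 . \tag{9}
$$

**Step 3: Proof of (b).** Put $K_1=2d(K+1)+1$, and choose $K_2$ to satisfy (6). Let $x$ be rich, and let $u+K_1\ell\le t\le u+K_2\ell$.

Suppose that some $z\in\xi_u$ lies within distance $(K+1)\ell$ of $x$. A shortest nearest-neighbor path from $z$ to $x$ has length at most $(t-1-u)/2$. Extend it in both directions to a self-avoiding path. Only a bounded part of this path can be visited before time $t$, so Lemma 3.1 applies with $G=\mathbb Z$. Given $P_u$, it shows that $x$ is occupied at time $t-1$ with probability at least $1-2\kappa(M_1)$. Together with (4) and (9), this yields

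$$
\mathbb E\,e^{-aP_t(x)}\le\eta/8+2\kappa(M_1)+\varepsilon(M_1)\le\eta/4 .
$$

Hence $\mathbb E\,\varphi_t\le(1-\beta-3\eta/4)+\eta/4=1/\lambda-\eta/2$. Concentration proves (b).

**Step 4: Proof of (a).** Let $V_x$ be the event that $P_u$ vanishes within distance $RK_2\ell$ of $x$. On $V_x$, the patch $x$ stays empty until time $u+K_2\ell$, whatever the hosts do. By concentration, it suffices to prove $\mathbb P[V_x]\ge2c_*$ with $c_*$ independent of $h_-$ and $h_+$.

Suppose first that $\ell>Rn$. The event $V_x$ is influenced only by the part of $P_s$ in a cube $B$ of side $5RK_2\ell$ around $x$. Applying (7) to this part gives $\mathbb P[V_x]\ge\mathbb P[Q(B)=0]$.

Cover $B$ by $(10RK_2)^d$ cubes of side $\ell-1\ge\ell/2$. By minimality of $\ell$, $Q$ vanishes on each of them with probability greater than $1/2$. Decreasing events of independent variables are positively correlated [Harris (1960)]. Therefore

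$$
\mathbb P[V_x]\ge2^{-(10RK_2)^d}.
$$

Suppose now that $\ell=Rn$. By (7), $q(\ell)$ is the probability of survival until time $u$, starting from infinitely many parasitoids in each patch of a cube of side $\ell$. That process occupies at most $(3\ell)^d$ patches, so its expected size at time $j+1$ is at most $(3\ell)^dh_j$. By (5),

$$
\tfrac12\le q(\ell)\le2M_1(3Rn)^d(1+\eta_1)^{4-n}.
$$

Thus $n\le n_1$, with $n_1$ independent of $h_-$ and $h_+$. Given $P_{u-1}$, the coordinates of $P_u$ are independent Poisson variables with means below $M_1$. Hence

$$
\mathbb P[V_x]\ge\exp\big(-M_1(3R^2K_2n_1)^d\big).
$$

Take $c_*$ to be half the smaller of these two lower bounds. $\square$

### 3.4. Proof of Theorem 2.1

Define, in this order,

$$
M_3=(2\lambda)^{d\rho+2}M_2,\qquad c_0=\tfrac12\min\{\alpha,e^{-M_3},c_*\},\qquad m_0=\min\{\alpha,\tfrac12\log\lambda\},
$$

$$
h_-=c_0^2m_0,\qquad h_+=\max\{M_3,(2\lambda)^{K_2\ell_0}M_1\},\qquad\theta=1-e^{-bp_*h_-}.
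$$

Here $\ell_0$ is supplied by Proposition 3.4 for this $h_-$. Finally, let $\zeta>0$ be sufficiently small in terms of all these constants.

Write $g_t=h_{t+1}/(\lambda h_t)$. If $h_t\in[h_-,h_+]$, then outside a negligible event,

$$
|g_t-\varphi_t|\le\zeta,\qquad
\varphi_{t+1}\ge1-\sigma_t(1-e^{-h_t})-\zeta,\qquad
|\xi_{t+1}|\ge\theta|\xi_t|-\zeta k. \tag{10}
$$

The first inequality is a Poisson Chernoff bound. The other two follow from Hoeffding's inequality, because the patches are conditionally independent at time $t+1$. Indeed, patches outside $\xi_t^R$ are then empty, every patch is empty with probability at least $e^{-h_t}$, and patches of $\xi_t$ are occupied with probability at least $\theta$.

Let $T=e^{\gamma k}$. For small $\gamma$ and large $L$, with probability at least $1-e^{-\gamma k}$, none of the exceptional events in (10), Lemmas 3.2 and 3.3, and Proposition 3.4 occurs up to time $T+1$. We work on this event. The rest of the argument is deterministic.

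We prove by induction that $h_t\in[h_-,h_+]$. This holds at time $0$. Assume that it holds up to time $t\le T$. Then $h_{j+1}\le2\lambda h_j$ for $j\le t$.

**Step 1: Hosts grow unless parasitoids are spread.** Let $m\in\{M,M_1\}$ and $1\le j\le t$. Suppose that neither $j-1$ nor $j$ is $\eta(m)$-spread. We claim that

$$
\min\{h_j,h_{j+1}\}<m\quad\Longrightarrow\quad h_{j+1}\ge(1+\eta(m))h_j. \tag{11}
$$

At any time $i\le t$ that is not $\eta(m)$-spread, we have $g_i\ge1-\sigma_i-\zeta\ge1/(2\lambda)$. Hence

$$
h_{i+1}\ge h_i/2. \tag{12}
$$

The assumption in (11) therefore gives $h_{j-1}\le4m$. By (10) and the definition of $\eta(m)$,

$$
g_j\ge1-(\beta+\eta(m))(1-e^{-4m})-2\zeta\ge1/\lambda+2\eta(m).
$$

This proves (11).

**Step 2: Outbreaks.** An *outbreak* is a maximal interval of $\{0,\dots,t+1\}$ on which $h\ge M_1$. Consider one that begins at time $u$. Let $v\le u$ be the earliest time such that $h\ge M$ throughout $[v,u]$. Since $h_0<M$, we have $v\ge1$ and $h_{v-1}<M$.

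*Case A: some time in $[v,u]$ is $\eta_1$-spread.* By Lemma 3.2, $|\xi_j^\rho|\ge(\beta+\eta_1/2)k$ throughout the outbreak. By Lemma 3.3, $h$ decreases at any time preceded by $d\rho+1$ consecutive times with $h\ge M_2$. It follows that

$$
h\le M_3\quad\text{throughout the outbreak.} \tag{13}
$$

*Case B: no time in $[v,u]$ is $\eta_1$-spread.* Let $s$ be the last $\eta$-spread time before $u$. It exists because time $0$ is $\eta$-spread, and $s<v$. We check that $(h_s,\dots,h_{u-1})$ is a recovery.

By (11), $h$ cannot cross from $[M,\infty)$ to $[0,M)$ at a step $j\in[s+2,u-1]$. Since $h_{v-1}<M$, it follows that $h_j<M$ for $s+2\le j<v$.

Apply (11) with $m=M$ before time $v$, and with $m=M_1$ after time $v$. For the latter application, note that $h_{u-1}<M_1$. Going backwards from $u-1$, (11) shows that $h_j<M_1$ for $v<j<u$. At $j=v$, use (12).

Thus each step $j\in[s+2,u-2]$ multiplies $h$ by at least $1+\eta_1$, except for at most one step, which multiplies it by at least $1/2$. This gives (5) when $u-s\ge4$. When $u-s<4$, (5) follows from $h_{u-1}<M_1$.

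Proposition 3.4 now applies and provides $\ell$. If the outbreak contained the time $u+K_2\ell$, then part (b), (10) and (6) would give

$$
h_{u+K_2\ell}\le M_1(2\lambda)^{K_1\ell+1}(1-\eta/8)^{(K_2-K_1)\ell}<M_1,
$$

which is impossible. The outbreak is therefore contained in $[u,u+K_2\ell)$. Using part (a), we conclude that

$$
h_j\le h_+\quad\text{and}\quad\varphi_{j+1}\ge c_*\qquad\text{for every }j\text{ in the outbreak.} \tag{14}
$$

**Step 3: Closing the induction.** Equations (13) and (14) give $h_{t+1}\le h_+$.

Next, $g_j\ge c_0$ for all $j\le t$. For $j=0$, this follows from (3). If $j\geq 1$ and $h_{j-1}\le M_3$, then (10) gives $g_j\ge e^{-M_3}-2\zeta$. Otherwise $j-1$ belongs to an outbreak of Case B, and (14) gives $g_j\ge c_*-\zeta$.

Let $i\le t+1$ be the last time with $h_i\ge m_0$. For $i+2\le j\le t$, (10) gives
$$g_j\ge e^{-m_0}-2\zeta\ge1/\lambda.$$
After time $i$, therefore, $h$ can decrease only in the first two steps. Hence $h_{t+1}\ge c_0^2m_0=h_-$. This completes the induction, and shows also that $\varphi_t\ge c_0/2$ for $t\le T$.

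**Step 4: The parasitoids.** Choose $n_2$ with $\lambda^{n_2/2}>h_+/h_-$. Among any $n_2$ consecutive times there is a time $j$ with $g_j\le\lambda^{-1/2}$. At that time,
$$|\xi_j|/k\ge1-\varphi_j\ge1-\lambda^{-1/2}-\zeta.$$
Also, $|\xi_0|/k\ge\beta/(2R+1)^d$.

Put $q_0=\min\{(1-\lambda^{-1/2})/2,\ \beta/(2R+1)^d\}$. Every $t\le T$ lies at most $n_2$ steps after a time $j$ with $|\xi_j|\ge q_0k$. By (10),

$$
|\xi_t|/k\ge\theta^{n_2}q_0-n_2\zeta\ge\theta^{n_2}q_0/2 .
$$

Thus $X_t\in\mathcal K_C$ for all $t\le T$, with $C$ independent of $L$. $\square$

## 4. Quasi-stationary distributions and proof of Theorem 2.2

We use Jentzsch's theorem in the following form [Schaefer (1974), Theorem V.6.6]. Let $\mathsf Q$ be an irreducible nonnegative matrix acting boundedly on $\ell^1$, and suppose that some power of $\mathsf Q$ is compact. Then its spectral radius is positive and is a simple eigenvalue with a strictly positive eigenvector. No other eigenvalue has a positive eigenvector. Faure and Schreiber (2014, Proposition 6.1) applied this theorem to bounded mean maps.

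**Lemma 4.1.** *For each $L>2R$, the chain has a unique QSD, and it charges every state outside $M_0$.*

*Proof.* From any state outside $M_0$, the parasitoids can spread to every patch while the hosts survive. Every state can then be reached in one step. So $\mathsf Q$ is irreducible, and it remains to prove compactness.

Fix $L$ and let $h_t\to\infty$. With probability tending to one, uniformly in $P_t\not\equiv0$:

- every patch in or adjacent to $\xi_t$ receives at least $bp_*h_t/2$ parasitoids;
- $h_{t+1}\le2\lambda h_t$;
- if $\xi_t\ne\mathbb T$, then $h_{t+1}\ge h_t/(2k)$, because $\varphi_t\ge1/k$.

Starting from a large $h_0$, we therefore reach within $dL$ steps a time $t$ at which $\xi_t=\mathbb T$ and $h_t$ is still large. The conditional mean of $H_{t+2}$ is then at most a constant times $h_te^{-abp_*h_t/2}$, which tends to zero. With $n=dL+2$, it follows that

$$
\|\mathbf 1_{\{H\ge m\}}\mathsf Q^n\|\to0\qquad\text{as }m\to\infty,
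$$

where the norm is the supremum of the row sums.

For fixed $m$, the one-step laws from states with $H<m$ are tight. Hence $\mathbf 1_{\{H<m\}}\mathsf Q$ is a norm limit of finite rank operators. Thus $\mathsf Q^n$ is compact. The eigenvalue is less than one because extinction has positive probability from every state. $\square$

*Proof of Theorem 2.2.* Let $z$ be the state with $H=\lceil k/(c\lambda)\rceil$ and $P\equiv1$. It satisfies (3) for some $\alpha$ independent of large $L$. Let $\gamma$ and $C$ be given by Theorem 2.1, and put $T=\lfloor e^{\gamma k}\rfloor$.

From any state of $\mathcal K_C$, the chain can reach $z$ in $dL$ steps. At each step, require $H=\lceil k/(c\lambda)\rceil$, exactly one parasitoid in each patch in or adjacent to the previously occupied set, and none elsewhere. The mean of $H$ is of order $k$. The parasitoid means are bounded above, and they are bounded below in the prescribed patches. Each step therefore has probability at least $e^{-C'k}$. Consequently,

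$$
\Lambda_L^{T+dL}\mu_L(z)\ge\mu_L(z)\,\mathsf Q^{T+dL}(z,z)\ge\tfrac12e^{-C'dLk}\mu_L(z).
$$

Since $\mu_L(z)>0$, we obtain $1-\Lambda_L\le e^{-\gamma k/2}$ for large $L$.

Let $E$ be the set of states from which the expected total of at least one species in the next generation is at most $\gamma k/4$. From $E$, extinction in one step has probability at least $e^{-\gamma k/4}$. Hence
$$\mu_L(E)\le e^{\gamma k/4}(1-\Lambda_L)\le e^{-\gamma k/4}.$$

From a state outside $E$, both totals in the next generation are Poisson with means above $\gamma k/4$. Each is at most $\gamma k/8$ with probability at most $e^{-\gamma k/32}$. By quasi-stationarity,

$$
\mu_L\Big(H\le\gamma k/8\ \text{ or }\ \sum_xP(x)\le\gamma k/8\Big)\le\Lambda_L^{-1}\big(e^{-\gamma k/4}+2e^{-\gamma k/32}\big).
$$

Decreasing $\gamma$ completes the proof. $\square$

## 5. Applications

### 5.1. Randomly scattered initial populations

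Parasitoids scattered at random, at any positive density, suffice to regulate the host.

**Corollary 5.1.** *Suppose $H_0/k$ converges to a positive constant. Suppose the $P_0(x)$ are independent with a fixed common law on the nonnegative integers, not concentrated at zero. Then there are $C$ and $\gamma>0$ such that, for large $L$, with probability at least $1-e^{-\gamma k}$, we have $X_t\in\mathcal K_C$ for all $t\le e^{\gamma k}$.*

*Proof.* Enlarge $R$ until $\mathbb P[P_0(x)=0]^{(2R+1)^d}<1/\lambda$. By concentration, (3) holds for some $\alpha>0$ outside an event of exponentially small probability. Apply Theorem 2.1. $\square$

### 5.2. Comparison with the deterministic model

*Proof of Proposition 2.3.* Suppose that $\mathcal A$ is an attractor disjoint from $M_0$. It is compact, and $F(\mathcal A)=\mathcal A$. Since $p_*>0$, it follows that $P$ is positive in every patch on $\mathcal A$.

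Let $\omega=\max_xP(x)/\min_xP(x)$. Strict concavity of $\psi(z)=1-e^{-az}$ gives

$$
\omega\circ F\le\frac{\psi(\max P)}{\psi(\min P)}<\omega\qquad\text{whenever }\omega>1 .
$$

The maximum of $\omega$ on $\mathcal A$ is attained at a point of $F(\mathcal A)$, so it equals one. Thus $\mathcal A$ lies in the invariant plane of spatially constant states. It is an attractor for the restriction of $F$ to that plane, which is the map (1) in the coordinates $(H/k,P)$.

The map (1) is injective on the open quadrant. In logarithmic coordinates its Jacobian determinant is $aP/(1-e^{-aP})>1$. No iterate can therefore map a compact neighborhood of $\mathcal A$ into itself, a contradiction. $\square$

## 6. Large deviation results for oriented percolation

We prove Lemma 3.1 by a version of the classical contour argument; see Durrett (1984).

*Proof of Lemma 3.1.* Call a site of $G\times\{0,\dots,t\}$ *wet* if an open path from $A\times\{0\}$ reaches it, and *dry* otherwise. Consider the dual edges separating adjacent wet and dry sites, oriented with the wet site on the right. A horizontal edge points east exactly when the site below it is wet.

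At interior dual vertices, indegree equals outdegree. The edges therefore split into edge-disjoint *contours*. Each contour is a loop, or an arc with endpoints on the top or bottom boundary of the strip.

Suppose there is no open path from $A$ to $A+y$. For each $x\in A$, fix a lattice path $\pi_x$ from $(x,0)$ to $(x+y,t)$ with horizontal displacement $y$. It begins wet and ends dry. Hence some contour has a positive net number of crossings of $\pi_x$ from west to east. Choose one such contour for each $x$.

Suppose a chosen contour has $E$ eastward, $W$ westward and $V$ vertical edges. There are three possibilities.

- It is a loop. Then it winds around the cylinder, and $E-W\ge N$.
- It is an arc with both ends on the same boundary. Then $E-W\ge1$.
- It joins the two boundaries. Then $E-W\ge1-|y|$ and $V\ge t\ge2|y|$.

In every case, $W\le E-1+V/2$.

Call an edge *costly* if it points east, or if it is vertical and is not the lowest edge of its maximal vertical run in the contour. The dry site adjacent to a costly edge has a wet predecessor, so it is closed. There are at most $E+W+1$ vertical runs. The number $m$ of costly edges therefore satisfies

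$$
m\ge E\qquad\text{and}\qquad m\ge V-W-1\ge V/2-E .
$$

Thus $V\le4m$ and $W\le3m$, and the contour has length at most $8m$. A site borders at most four dual edges. A given family of chosen contours of total length $n$ consequently specifies at least $n/32$ closed sites, and has probability at most $\varepsilon^{n/32}$.

A winding loop has length $n\ge N$, and there are at most $tN4^n\le t\,32^n$ such loops. The probability that a loop is chosen is therefore at most $2t\kappa^N$. This case cannot occur on $\mathbb Z$.

Otherwise, let the distinct chosen arcs have lengths $n_1,\dots,n_j$, with sum $n$. An arc of length $n_i$ crosses $\pi_x$ positively for at most $n_i$ values of $x$. Indeed, the number of such values is at most $E$ if its ends lie on one boundary, and at most $E+|y|\le E+V$ otherwise. Hence $n\ge|A|$.

Label each arc by a point $x\in A$ for which it was chosen, and order the arcs by their labels. There are at most $2^{|A|}\le2^n$ choices for the labels, and at most $2^n$ for the lengths. An arc of length $n_i$ starts on one of the two boundaries, at most $n_i$ units west of the corresponding end of $\pi_x$. This gives at most $\prod_i2n_i\le2^n$ choices of starting points. There are at most $4^n$ choices for the steps. The arcs therefore contribute at most

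$$
\sum_{n\ge|A|}32^n\varepsilon^{n/32}\le2\kappa^{|A|}.\qquad\square
$$
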